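# Low-energy spectrum and stability threshold of the spin vortex in a dipolar spin-1 condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the low-energy Bogoliubov spectrum of the spin vortex in a harmonically trapped, pancake-shaped dipolar spin-1 condensate. For all couplings with a net repulsive contact interaction, only modes with angular quantum number $\pm1$ can be unstable, and the breathing frequency is exactly twice the trap frequency. In the Thomas–Fermi limit, we obtain the critical dipolar strength for stability with its exact constant. We also prove that the limiting spectrum consists of the density modes of a scalar condensate, which do not depend on the dipolar strength, and at most one doublet, whose frequency we give in closed form. All other excitations leave every bounded energy window.

## I. Introduction

The normal modes of a superfluid show both whether a state survives small disturbances and which forces hold it together. For a large scalar Bose–Einstein condensate in a harmonic trap, the low-lying modes are known in closed form from hydrodynamics [1], and their relation to the Bogoliubov equations has been analyzed mathematically [2]. A ferromagnetic spin-1 condensate also supports spin waves and magnetic quadrupole modes [3].

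Dipolar forces favor closed lines of magnetization and can produce a spin vortex with an unmagnetized core [4]. Huhtamäki and Kuopanportti computed the excitations of this state, and of two other textures, at a fixed particle number [5]. They observed that the spin modes rise quickly with the dipolar strength while the density modes hardly move. They also found a core mode that is unstable at weak dipolar coupling.

Later work has treated dipolar vortex cores [6], vortices held by an optical plug [7], and self-bound vortex droplets [8], mainly by numerical and variational methods. Without dipolar forces, polar-core vortices are known to move as massive particles [9], and their motion in nonuniform gases has been studied [10]. In magnetic dots, the stability of a vortex against displacement has been estimated with trial textures [11]. To our knowledge, none of these works gives the exact stability threshold or the complete limiting spectrum of the trapped dipolar vortex.

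In this article, we derive both for the model of Ref. [5], with no ansatz for the core or for the modes. The proofs build on three known tools: the positivity argument for Ginzburg–Landau vortices based on the translation mode [12], comparison estimates for Thomas–Fermi profiles [13], and Copson's solution of the electrified disc [14].

## II. Theory

We consider a spin-1 condensate at zero temperature and zero field, with radial trap frequency $\omega_r$ and a Gaussian axial profile of width $\sigma$. The density, spin, and dipolar couplings are $g_i=g_i^{3D}/(\sqrt{2\pi}\sigma)$, with $g_s\le0$ and $g_d>0$. The dipolar kernel of Ref. [5] can be written as

$$K_{\alpha\beta}(\mathbf k)=-\tfrac{4\pi}{3}\delta_{\alpha\beta}+4\pi F(k\sigma)\hat k_\alpha\hat k_\beta+4\pi[1-F(k\sigma)]\delta_{\alpha z}\delta_{\beta z},$$

where $F(x)=\sqrt{\pi/2}\,x\,e^{x^2/2}\operatorname{erfc}(x/\sqrt2)$. Standard bounds on the Gaussian tail give, for $x>0$,

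$$0<F<1,\qquad F\le\sqrt{\pi/2}\,x,\qquad 1/F\le1+\sqrt{2/\pi}/x.\tag{1}$$

The first term of the kernel is a contact interaction. We assume that $g=g_n+g_s-4\pi g_d/3$ is positive, which is the stability window considered in Ref. [5]. Let $\mu$ be the chemical potential, $R=\sqrt{2\mu/m\omega_r^2}$, and $a_r=\sqrt{\hbar/m\omega_r}$. We measure lengths in $R$, densities in $\mu/g$, and frequencies in $\omega_r$, and define

$$\epsilon=\frac{a_r^2}{R^2},\quad \ell=\ln\frac1\epsilon,\quad s=\frac\sigma R,\quad\lambda=\frac{4\pi g_d}{g},\quad\gamma=\frac{|g_s|}{g}+\frac\lambda3 .$$

In the Cartesian spin basis, $n=|\Psi|^2$ and $\mathbf M=2\operatorname{Re}\Psi\times\operatorname{Im}\Psi$, so that $M^2=n^2-|\Psi\cdot\Psi|^2$. With $\nu=1-r^2$ and $\int_k=\int d^2k/(2\pi)^2$, the grand-canonical energy is

$$\int\Big[\epsilon^2|\nabla\Psi|^2-\nu n+\frac{n^2}2+\frac\gamma2|\Psi\cdot\Psi|^2\Big]+\frac\lambda2\int_k\Big[F(sk)|\hat{\mathbf k}\cdot\widehat{\mathbf M}|^2+(1-F(sk))|\widehat M_z|^2\Big].\tag{2}$$

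Integrals with no stated measure, norms, and inner products refer to the plane.

The spin vortex is $\Psi_0=b(r)\mathbf e_z+ia(r)\mathbf e_r$, where $a,b\ge0$ minimize Eq. (2) within this class. We assume $a\not\equiv0$, which holds for small $\epsilon$. The magnetization $2ab\,\mathbf e_\varphi$ is divergence free, so the nonlocal term vanishes, as is familiar for flux-closure states [8,15]. With $d=b^2-a^2$, the profiles obey $L_bb=0$ and $L_a(a\mathbf e_r)=0$, where

$$L_b=-\epsilon^2\nabla^2-\nu+n+\gamma d,\qquad L_a=L_b-2\gamma d .$$

We write a perturbation as $\beta\mathbf e_z+i\mathbf w$, with $\mathbf w$ in the plane. Let $v$ and $u$ be the real and imaginary parts of $(\beta,\mathbf w)$. The second-order energy is $Q_+(v)+Q_-(u)$, where for real arguments

$$Q_+=Q_+^0+E_m,\qquad Q_-=Q_-^0+2\lambda\int_k(1-F(sk))|\widehat{aw_\varphi}|^2,\tag{3}$$

$$Q_+^0=\langle\beta,L_b\beta\rangle+\langle\mathbf w,L_a\mathbf w\rangle+2\|b\beta+aw_r\|^2+2\gamma\|b\beta-aw_r\|^2,\tag{4}$$

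$$Q_-^0=\langle\beta,L_a\beta\rangle+\langle\mathbf w,L_b\mathbf w\rangle+2\gamma\|b\beta-aw_r\|^2,\tag{5}$$

$$E_m=2\lambda\int_k\frac{F(sk)}{k^2}|\widehat{\operatorname{curl}\mathbf J}|^2,\qquad\mathbf J=a\beta\mathbf e_r+b\mathbf w.\tag{6}$$

If $\mathcal L_\pm$ are the operators of $Q_\pm$, the Bogoliubov equations read $2\epsilon\dot v=\mathcal L_-u$ and $2\epsilon\dot u=-\mathcal L_+v$. They separate into sectors in which $\beta,w_r,w_\varphi\propto e^{i\kappa\varphi}$. We omit the zero mode of the global phase throughout.

## III. Results

We begin with properties that require no limit. All proofs are given in the Appendix.

**Result 1.** *Every squared Bogoliubov frequency of the spin vortex is real, and it is positive unless $|\kappa|=1$. The $\kappa=0$ modes with $w_\varphi=0$ coincide with those of a nondipolar vortex with spin coupling $g_s-4\pi g_d/3$. One of them is a breathing mode at exactly $2\omega_r$.*

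Oscillatory instabilities are therefore excluded, and the core mode of Ref. [5] lies in the only sector that can be unstable. The stability of this sector is governed by

$$\Gamma=\frac{\lambda s}{\sqrt{2\pi}\,\epsilon^2\ell}=\sqrt{8\pi}\,\frac{g_d}{g}\,\frac{\sigma R^3}{a_r^4\ln(R^2/a_r^2)}.\tag{7}$$

**Result 2.** *Let $\epsilon\to0$ with $s\ell\to0$ and with $\gamma$ in a compact subset of $(0,\infty)$. The coupling $\lambda$ may vary and may tend to zero. If $\liminf\Gamma>1$, then for small $\epsilon$ the second-order energy is positive apart from the global phase, and all frequencies are real. If $\limsup\Gamma<1$, then for small $\epsilon$ there is an exponentially growing mode.*

With the Thomas–Fermi particle number $N=\pi\mu R^2/2g$, the stability condition becomes

$$\frac{Nmg_d^{3D}}{\hbar^2}>\frac\pi4\,R\ln\frac R{a_r}.\tag{8}$$

At leading order, the contact couplings and the axial width enter only through the radius of the cloud. The parameters of Ref. [5] are $\sigma=\sqrt2a_r/5$, $Nmg_n/\hbar^2\approx700$, and $g_s=-0.01g_n$. For these, $\Gamma=1$ at $g_d/g_n\approx0.014$, compared with the reported onset near $0.01$. Since $\ell$ is only $3.4$ there, this comparison tests only the rough magnitude.

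Next, we give the whole low-energy spectrum. The condition $s\ll\epsilon$ used below means $\mu\ll\hbar\omega_z$ when $\sigma$ is the axial oscillator length. This is the usual condition for the two-dimensional model to apply.

**Result 3.** *Fix $\lambda$ and $\gamma$. Let $\epsilon\to0$ with $\epsilon^2\ll s\ll\epsilon$ and $\Gamma\to\Gamma_\infty\in[0,\infty]$. For every $k$, the $k$th smallest squared frequency converges to the $k$th smallest member of the following list, counted with multiplicity:*

$$\frac{\omega^2}{\omega_r^2}=|\kappa|+2j(j+|\kappa|+1),\qquad\kappa\in\mathbb Z,\quad j=0,1,\dots,\quad(j,\kappa)\ne(0,0),\tag{9}$$

$$\frac{\omega_{\rm core}^2}{\omega_r^2}=\frac{2\pi g_d}{g}\,(\Gamma_\infty-1),\qquad\kappa=\pm1.\tag{10}$$

*The doublet (10) is absent if $\Gamma_\infty=\infty$.*

Equation (9) is the spectrum of a two-dimensional scalar condensate [1]. Here it holds for every dipolar strength with $g>0$, so the rigidity of the density modes is not a weak-coupling effect. The list is also exhaustive: the frequency of every other spin wave and of every magnetic quadrupole mode diverges in units of $\omega_r$.

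Equation (10) gives the oscillation frequency of the core above the threshold and its growth rate below it. It combines three contributions. A core displacement $\xi_0$ lowers the kinetic energy by $\pi\epsilon^2\ell\xi_0^2$, because the vortex moves toward lower density. It also creates magnetic charge, whose least energy is $\sqrt{\pi/2}\,\lambda s\xi_0^2$. This minimum is approached when the texture at radius $r$ is displaced by

$$\xi(r)=\frac{2\xi_0}{\pi}\,\frac{\arccos r}{1-r^2}.$$

Finally, the moving vortex tilts the spins out of the plane, which gives the inertial coefficient $2\pi\epsilon^2\ell\xi_0^2/\lambda$.

## IV. Discussion

We have turned the numerical trends of Ref. [5] for the spin vortex into limit theorems that cover all low-lying modes. We have also obtained closed expressions for the stability threshold and the core frequency. The core frequency depends explicitly on $g_d$, while the density modes do not, so their ratio could serve as a measure of the dipolar coupling.

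Results 2 and 3 are asymptotic, and several errors in the proofs vanish only logarithmically. They do not describe the avoided crossings seen at finite $N$. At fixed $g_d/g$, a finite $\Gamma_\infty$ requires a very thin cloud, although Result 2 has no such restriction. The threshold concerns linear stability and need not be the point at which the vortex becomes the ground state. We have not treated the flare or the precessing state.

## Appendix: Derivation of the spectrum

The constants $c$, $C$, and those implied by $\lesssim$ are independent of $\epsilon$ and $s$. In Secs. 2–4 they are also independent of $\lambda$ and locally uniform in $\gamma$.

### 1. Exact properties

The energy of the vortex is strictly convex in $(a^2,b^2)$, so the minimizer is unique. Replacing $(a,b)$ by $(\min(a,b),\max(a,b))$ does not raise the energy. Hence $0<a\le b$ for $r>0$. The profile equations give

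$$\langle b\chi,L_bb\chi\rangle=\epsilon^2\!\int b^2|\nabla\chi|^2,\qquad\langle a\chi,L_aa\chi\rangle=\epsilon^2\!\int a^2\Big(|\nabla\chi|^2-\frac{\chi^2}{r^2}\Big).\tag{A1}$$

For a vector field in a sector $|\kappa|\ne1$, they give

$$\langle\mathbf w,L_a\mathbf w\rangle\ge\epsilon^2\!\int\Big[a^2\Big|\partial_r\frac{\mathbf w}a\Big|^2+\frac{\kappa^2|\mathbf w|^2-4|\kappa||w_r||w_\varphi|}{r^2}\Big]\ge0.\tag{A2}$$

Thus $Q_+>0$ in these sectors. For $\kappa=0$, strictness in $w_\varphi$ comes from $E_m$.

Equations (5) and (A1) show that $Q_-^0\ge0$ for $\kappa\ne0$. If $Q_-=0$, then $\mathbf w/b$ is constant and $w_\varphi=0$, so $u=0$. For $\kappa=0$ we use the equivalent expression

$$Q_-^0=\langle\beta,L_b\beta\rangle+\langle\mathbf w,L_a\mathbf w\rangle+2\gamma\|a\beta-bw_r\|^2+2\gamma\!\int d\,w_\varphi^2.\tag{A3}$$

It follows that $\mathcal L_-\ge0$, with kernel spanned by $v_0=(b,a\mathbf e_r)$.

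Both $\mathcal L_\pm$ are bounded perturbations of a harmonic oscillator. The squared frequencies are therefore the min–max values of $Q_+/\mathcal M$ on $v\perp v_0$, where

$$\mathcal M(v)=4\epsilon^2\langle v,\mathcal L_-^{-1}v\rangle=\sup_u\big[4\langle v,u\rangle-\epsilon^{-2}Q_-(u)\big].\tag{A4}$$

They are real, and a negative one exists exactly when $Q_+$ takes a negative value on this space.

A field $b\mathbf e_z+ia\mathbf e_r$ with complex radial functions $a,b$ has $\mathbf M=2\operatorname{Re}(ab^*)\mathbf e_\varphi$. The nonlocal term thus drops out of its time evolution, leaving a two-dimensional contact theory. The scaling solutions of that theory oscillate at $2\omega_r$ [16]. This proves Result 1.

### 2. The vortex profile

Set $\delta=\epsilon^{2/3}$, $h=|\nu|+\delta$, and $\nu_+=\max(\nu,0)$. For small $\epsilon$ and any fixed $K$,

$$\|n-\nu_+\|^2+\|d\|^2+\epsilon^2\|\nabla\Psi_0\|^2\lesssim\epsilon^2\ell,\qquad b^2\lesssim\nu_++\delta,\qquad\epsilon|\nabla\Psi_0|\lesssim\sqrt h,\tag{A5}$$

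$$b^2\asymp h,\qquad a^2\asymp h\min(1,r^2/\epsilon^2)\qquad\text{for }\nu\ge-K\delta.\tag{A6}$$

The first bound follows by completing the square in Eq. (2). The comparison state is $a=b=\sqrt{\nu_+/2}$, cut off linearly over a distance $\delta$ at the edge and, for $a$, over a distance $\epsilon$ at the origin.

For the second bound, put $f=\min(2,1+\gamma)b^2$, which obeys $\epsilon^2\nabla^2f\ge2f(f-\nu)$. The function $W=[\nu+(\nu^2+4C^2\delta^2)^{1/2}]/2$ obeys the reverse inequality for large $C$. Hence $f\le W$ by the maximum principle. Elliptic estimates on discs of radius $\epsilon/\sqrt h$ give the gradient bound. They also give $|(a/r)'|\lesssim\epsilon^{-2}$ for $r\le2\epsilon$.

For the lower bounds, take a point with $r\ge K'\epsilon$ and $\nu=\nu_0\ge K'\delta$. Consider the disc of radius $K''\epsilon/\sqrt{\nu_0}$ around it, with $1\ll K''\ll K'$. On this disc, $f\le W$ implies

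$$-\epsilon^2\nabla^2a\ge[c\nu_0-(1+\gamma)a^2]a.$$

Comparison with increasing multiples of the first Dirichlet eigenfunction gives $b^2\ge a^2\gtrsim\nu_0$ at the center. Harnack's inequality extends the bounds through the edge layer and the core. In the core it is applied to $b$, and to $a/r$ viewed as a radial function in four dimensions.

We need two consequences, valid for $f=a$ or $b$ and small fixed $\eta$:

$$\int\big[\epsilon^2|\partial_r(f\chi)|^2+hf^2\chi^2\big]\lesssim\int f^2\big[\epsilon^2|\partial_r\chi|^2+a^2\chi^2\big],\tag{A7}$$

$$\int_{r>1-\eta}\frac{f^2\chi^2}h\lesssim\Big(\eta\ln\frac1\eta+o(1)\Big)\Big[\int_{r>1/4}f^2|\partial_r\chi|^2+\int_{1/4<r<1/2}\chi^2\Big].\tag{A8}$$

Both use the identity $\epsilon^2\int f^2|\partial_r\chi|^2=\int[\epsilon^2|\partial_r(f\chi)|^2+U_ff^2\chi^2]$, where $U_f$ is the potential in the radial equation for $f$. We have $U_f\ge-Ch$ everywhere, and $U_f\ge h/2$ for $\nu<-K\delta$ if $K$ is large.

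By Eq. (A6) and the Poincaré inequality on $r<2\epsilon$, the right side of Eq. (A7) controls $\int_{\nu\ge-K\delta}hf^2\chi^2$. The identity then controls the rest.

For Eq. (A8), normalize the bracket to one. Integration along rays gives $\int\chi^2d\varphi\lesssim\ln(3/h)$ for $r>1/4$ and $\nu\ge-2K\delta$, which settles that region. Next apply the identity to $\chi$ times a cutoff that rises from $0$ at $\nu=-K\delta$ to $1$ at $\nu=-2K\delta$. This gives $\int_{\nu<-2K\delta}hf^2\chi^2\lesssim\epsilon^2\ell$, so the exterior contributes $O(\delta\ell)$.

### 3. Displacement of the core

The real perturbations with $|\kappa|=1$ split into two equivalent families related by a quarter turn. One is

$$\beta=bx_b\cos\varphi,\qquad w_r=ax_a\cos\varphi,\qquad w_\varphi=-a\theta\sin\varphi,\qquad\theta=\xi/r.$$

Write $\mathbf x=(x_a,x_b)$ and $|\mathbf x|_0^2=a^2x_a^2+b^2x_b^2$. For functions vanishing near the origin, which are dense,

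$$\frac{Q_+^0}\pi=T(\mathbf x)+\epsilon^2\!\int a^2\Big(\theta'^2+\frac{\theta^2-4x_a\theta}{r^2}\Big)r\,dr,\tag{A9}$$

$$T(\mathbf x)=\int\Big[\epsilon^2|\mathbf x'|_0^2+\frac{\epsilon^2}{r^2}|\mathbf x|_0^2+2(a^2x_a+b^2x_b)^2+2\gamma(a^2x_a-b^2x_b)^2\Big]r\,dr,$$

$$\operatorname{curl}\mathbf J=\frac{\sin\varphi}r\big[ab(x_a+x_b)-(ab\xi)'\big].\tag{A10}$$

By Eq. (A7), $T\gtrsim\int(h+\epsilon^2/r^2)|\mathbf x|_0^2\,r\,dr$. For a radial weight $p$ we have

$$T(p\mathbf x)=T(\mathbf x,p^2\mathbf x)+\epsilon^2\!\int p'^2|\mathbf x|_0^2\,r\,dr.\tag{A11}$$

**A translation of the vortex alone.** A rigid translation has $\mathbf x=(a'/a,b'/b)$ and $\xi=1$. It solves the static linearized equation with source $-2r\cos\varphi\,v_0$. To undo the motion of the cloud, define $\mathbf X$ and $\mathbf Y$ by

$$T(\mathbf X,\mathbf x)=\int2r(a^2x_a+b^2x_b)\,r\,dr\quad\text{for all }\mathbf x,\qquad\mathbf Y=(a'/a,b'/b)+\mathbf X.$$

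The perturbation $Z$ with $\mathbf x=\mathbf Y$ and $\xi=1$ then solves exactly the Euler–Lagrange equations of

$$\widetilde Q=\frac{Q_+^0}\pi+\int D\,\xi^2dr,\qquad D=\frac{2\epsilon^2a^2X_a}{r^2}.$$

In particular, $T(\mathbf Y,\mathbf x)=2\epsilon^2\int a^2x_ar^{-2}dr$ for $\mathbf x$ vanishing near the origin.

**Estimates for $\mathbf X$ and $\mathbf Y$.** The difference $\widetilde{\mathbf X}=\mathbf X-(r,r)$ satisfies $T(\widetilde{\mathbf X},\mathbf x)=\int(R_aax_a+R_bbx_b)\,r\,dr$, with

$$R_a=2\epsilon^2a'-2ar(n-1-\gamma d),\qquad R_b=2\epsilon^2b'-2br(n-1+\gamma d).$$

Use Eq. (A11) with $p=r^{-1/2}(r+\epsilon\sqrt\ell)^{-3/2}$, first regularizing the factor $r^{-1/2}$. Since $\epsilon^2p'^2/p^2\le\epsilon^2/2r^2+o(h)$, the last term is absorbed. Equation (A5) then gives

$$T(p\widetilde{\mathbf X})\lesssim\int p^2\,\frac{R_a^2+R_b^2}h\,r\,dr\lesssim1.\tag{A12}$$

At fixed $\epsilon$ this implies $X_a=O(r^{-1/2})$ near the origin, so $\widetilde Q$ is continuous on $H^1$ functions supported in a fixed disc.

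Let $\Lambda=1+\ln_+(\epsilon/r)$ and fix $r_1\le1/4$. By Eqs. (A5) and (A6), $\int_0^{2r_1}2a^2\,dr/r=\ell+o(\ell)$, with or without the weight $\Lambda$. Indeed, the interval $r<\epsilon\ell$ contributes $O(\ln\ell)$, and the $L^2$ bound applies beyond it. By Eq. (A12) and the Cauchy–Schwarz inequality, the contribution of $\widetilde X_a$ to $\int\Lambda|D|\,dr$ is at most

$$C\epsilon^2\Big[\int_0^{2r_1}\frac{a^2\Lambda^2\,dr}{r^5p^2(1+\epsilon^2/r^2)}\Big]^{1/2}\lesssim\epsilon^2\ell^{3/4}.$$

The weight $r^2$ is treated in the same way. With integrals over $(0,2r_1)$, we obtain

$$\int D\,dr\sim\int\Lambda|D|\,dr\sim\epsilon^2\ell,\qquad\int\frac{r^2}{\epsilon^2}|D|\,dr\lesssim r_1^2.\tag{A13}$$

Now apply Eq. (A11) to $\mathbf Y$ with $p=\min[(r-\epsilon)_+,1]$. The source term is at most $C\epsilon\,T(p\mathbf Y)^{1/2}$. The last term is absorbed on $r>K\epsilon$ for large $K$. On $r<K\epsilon$ it is $O(\epsilon^2)$ by Eqs. (A5) and (A12). Hence

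$$\int h\,\min(r+\epsilon,1)^2\,|\mathbf Y|_0^2\,r\,dr\lesssim\epsilon^2.\tag{A14}$$

**Positivity.** For this step only, reverse the sign of $x_b$ if $\gamma<1$. All off-diagonal couplings in Eq. (A9) are then nonpositive. Near the origin $Y_a\sim1/r$ is positive, so the negative part of $\mathbf Y$ is an admissible test function in its equation. This test shows that the negative part vanishes. The strong maximum principle gives $Y_a,Y_b>0$, except that for $\gamma=1$ the variable $x_b$ decouples and can be dropped.

We follow Ref. [12] and divide each of $x_a,x_b,\theta$ by the corresponding component of the positive solution $(Y_a,Y_b,1/r)$. Integration by parts turns $\widetilde Q$ into a sum, with nonnegative weights, of squared derivatives and squared differences of these three ratios. The last ratio is $\xi$. Keeping only its derivative gives

$$\widetilde Q\ge P(\xi):=\epsilon^2\!\int a^2\xi'^2\,\frac{dr}r.\tag{A15}$$

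Let $\xi_0$ be the mean of $\xi$ on $(\epsilon,2\epsilon)$, and put $\tau=\epsilon\sqrt\ell\,\xi_0$. For $r\le1/2$, Eq. (A6) gives $|\xi-\xi_0|^2\lesssim(\Lambda+r^2/\epsilon^2)P$. Given $\eta>0$, Eqs. (A13) and (A15) therefore yield, for small enough $r_1$,

$$Q_+^0(v)\ge\tfrac\pi2\widetilde Q(v)-\pi(1+\eta+o(1))\tau^2\qquad\text{if }v=0\text{ for }r>2r_1.\tag{A16}$$

If such a $v$ also has $\xi_0=0$, then

$$\|\beta\|^2+\|w_r\|^2+\int_{r<\epsilon}w_\varphi^2+\epsilon^2\!\int_{r>\epsilon}a^2\Big|\nabla\frac{w_\varphi}a\Big|^2\lesssim\widetilde Q(v).\tag{A17}$$

The last two terms are $O(P)$ by the Poincaré and Hardy inequalities. For the first two, let $\zeta$ fall from $1$ at $r=\epsilon$ to $0$ at $r=2\epsilon$, and split

$$(x_a,x_b,\theta)=(x_a-\zeta\theta,x_b,0)+\zeta(\theta,0,\theta)+(1-\zeta)(0,0,\theta).$$

The middle piece is the Cartesian field $\mathbf w=\zeta\xi(a/r)\mathbf e_x$. The same two inequalities and the bound on $(a/r)'$ show that the last two pieces have $\widetilde Q\lesssim P$. Since $\widetilde Q^{1/2}$ is a seminorm, $T(x_a-\zeta\theta,x_b)\lesssim\widetilde Q(v)$. This proves Eq. (A17).

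### 4. Stiffness

We work separately in four invariant subspaces: $\kappa=0$, $|\kappa|\ge2$, and the two families with $|\kappa|=1$. Choose smooth cutoffs with $\zeta_1^2+\zeta_2^2=1$, where $\zeta_1=1$ for $r<r_1$ and $\zeta_1=0$ for $r>2r_1$. For $|\kappa|=1$, set $\bar v=v-\xi_0\zeta_1^2Z$. Otherwise set $\bar v=v$ and $\tau=0$. Define

$$S^2=\int h(\bar\beta^2+\bar w_r^2)+\epsilon^2\!\int_{r>\epsilon}a^2\Big|\nabla\frac{\bar w_\varphi}a\Big|^2+\epsilon^2\!\int_{r<1/2}\frac{\bar w_\varphi^2}{r+\epsilon}+E_m+\tau^2,\qquad B=\epsilon^2\!\int\frac{\bar w_\varphi^2}h.$$

If $S$ is bounded, then along a subsequence $\tau$ converges and $2(b\bar\beta+a\bar w_r)$ converges weakly in $L^2$ to a function $\rho$ supported in the unit disc. We write $v\to(\rho,\tau)$. By Eq. (A14), neither the boundedness nor the limit depends on $r_1$. Let $\Gamma\to\Gamma_\infty$ and $s\ell\to0$, and define

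$$Q_\infty(\rho,\tau)=\tfrac12\|\rho\|^2+\pi(\Gamma_\infty-1)\tau^2,$$

with the constraint $\tau=0$ if $\Gamma_\infty=\infty$.

**Lemma 1.** *Suppose $\lambda s/\epsilon^2\to\infty$. Then $B=o(S^2)$ and $cS^2\le Q_++C\tau^2$, uniformly in $v$. If $v\to(\rho,\tau)$, then $\liminf Q_+\ge Q_\infty$.*

*Proof.* We first show that

$$cS^2\le Q_++C(\tau^2+B).\tag{A18}$$

For $|\kappa|\ne1$, Eqs. (A2) and (A7) control $\beta$, $w_r$, and the radial derivatives. The angular numerator in Eq. (A2) equals $4(|w_r|-|w_\varphi|)^2$ for $|\kappa|=2$ and is at least $\kappa^2|\mathbf w|^2/3$ for $|\kappa|\ge3$. This controls $\epsilon^2\int|\partial_\varphi w_\varphi|^2/(r+\epsilon)^2$. For $\kappa=0$, the third term of $S^2$ is bounded by integrating $\partial_r(w_\varphi/a)$ along rays.

For $|\kappa|=1$, use the localization formula

$$Q_+^0(v)=Q_+^0(\zeta_1v)+Q_+^0(\zeta_2v)-\epsilon^2\!\int(\zeta_1'^2+\zeta_2'^2)|v|^2.\tag{A19}$$

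The last term is $O(B)+o(S^2)$. In the outer term, the inequality $4|x_a\theta|\le x_a^2+4\theta^2$ leaves only nonnegative terms, up to an error of the same size. For the inner term, apply Eq. (A16) to $\zeta_1v$ and Eq. (A17) to $\zeta_1(v-\xi_0Z)$. Here $\widetilde Q(\zeta_1Z)=O(\epsilon^2)$, because $Z$ is an exact solution. This proves Eq. (A18).

Now let $S$ be bounded. The function $\vartheta=\epsilon\bar w_\varphi/a$ is bounded in $H^1_{\rm loc}(0<r<1)$. The third term of $S^2$ and Eq. (A8) prevent $a\vartheta/\sqrt h$ from concentrating at the origin or in $r>1-\eta$. It therefore converges in $L^2$ along a subsequence.

For a fixed test function $\Phi$ supported away from the origin, Eq. (1) gives

$$\Big|\epsilon\!\int\Phi\operatorname{curl}\mathbf J\Big|^2\lesssim\frac{\epsilon^2}{\lambda s}E_m\to0.$$

On the support of $\Phi$, we have $\epsilon J_r\to0$ and $\epsilon J_\varphi\to\nu_+\vartheta/2$. Thus the limit $r\nu_+\vartheta$ is independent of $r$. It vanishes for $r>1$, so it vanishes everywhere and $B\to0$. Homogeneity and Eq. (A18) give the first two claims.

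Use Eqs. (A16) and (A19) again, keeping the term $2\|\zeta_2(b\beta+aw_r)\|^2$. Letting $\eta,r_1\to0$ after $\epsilon\to0$ gives

$$\liminf Q_+^0\ge\tfrac12\|\rho\|^2-\pi\tau^2.$$

For $|\kappa|\ne1$ this is immediate from Eq. (4).

It remains to bound $E_m$. Copson's identity [14] states that

$$\int_0^\infty J_1(kr)J_1(kr')\,dk=\frac2{\pi rr'}\int_0^{\min(r,r')}\frac{t^2\,dt}{\sqrt{(r^2-t^2)(r'^2-t^2)}}.$$

Take the charge $q_*=\sin\varphi/(r\sqrt{1-r^2})$ on the unit disc. Since $\int_t^1dr/[r\sqrt{(1-r^2)(r^2-t^2)}]=\pi/2t$, we find

$$\Phi_*:=(-\nabla^2)^{-1/2}q_*=\Big[1-\sqrt{(1-r^{-2})_+}\Big]\sin\varphi,\qquad\|\Phi_*\|_{\dot H^{1/2}}^2=\|q_*\|_{\dot H^{-1/2}}^2=\frac{\pi^2}2.\tag{A20}$$

Dilate $\Phi_*$ slightly, then smooth and truncate it outside $r=1+\eta$. Also cut it off between $r=1/\ell$ and $r=2/\ell$, which changes its $\dot H^{1/2}$ norm by $O(\ell^{-1/2})$. The resulting function $\Phi=\phi(r)\sin\varphi$ has $\phi=1$ on $(2/\ell,1+\eta)$ and $\|\nabla\Phi\|^2\lesssim\ln\ell$. Its squared $\dot H^{1/2}$ norm is arbitrarily close to $\pi^2/2$. By Eq. (A10),

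$$\epsilon\sqrt\ell\int\Phi\operatorname{curl}\mathbf J=\pi\epsilon\sqrt\ell\int\big[ab\,\xi\phi'+ab(x_a+x_b)\phi\big]dr\to\frac{\pi\tau}2.$$

To see this, note that on $(1/\ell,2/\ell)$ the bound on $S$ gives $\epsilon|\xi-\xi_0|\lesssim r$, while $ab\to1/2$ in the mean. The region $r>1+\eta$ contributes $O(\sqrt{\ell\delta})$. The term containing $x_a+x_b$ is $O(\epsilon\ell^2)$ by Eq. (A14).

Finally, Eq. (1) and the Cauchy–Schwarz inequality give

$$E_m\ge\frac{2\lambda s\,(\int\Phi\operatorname{curl}\mathbf J)^2}{\sqrt{2/\pi}\,\|\Phi\|_{\dot H^{1/2}}^2+s\|\nabla\Phi\|^2}.$$

Hence $\liminf E_m\ge\pi\Gamma_\infty\tau^2$. ∎

**Lemma 2.** *Let $\eta>0$, and let $\rho$ range over a finite-dimensional space of smooth functions with zero mean and compact support in $0<r<1$. There are perturbations $v\perp v_0$, linear in $(\rho,\tau)$, such that $v\to(\rho,\tau)$ and $\limsup Q_+\le Q_\infty+\eta\tau^2$.*

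*Proof.* For $\rho$, take $\beta=\rho/4b$, $w_r=\rho/4a$, and $w_\varphi=0$. By Eqs. (1) and (A5), $Q_+=\frac12\|\rho\|^2+O(\epsilon^2\ell+s\sqrt\ell)$.

For $\tau$, choose a smooth $q(r)$ supported in $[0,1)$, with $q=1$ near the origin and $\int qr\,dr=1/2$. We can make $q\sin\varphi$ arbitrarily close to $q_*/\pi$ in $L^{4/3}$, and hence in $\dot H^{-1/2}$. Put $\Xi=(2/\nu)\int_r^1qr\,dr$, and choose $r_1$ so that $\Xi=1$ and $\rho=0$ for $r\le2r_1$. Take $\mathbf x=\xi_0\zeta_1^2\mathbf Y$ and $\xi=\xi_0\Xi$.

We have $\widetilde Q(\zeta_1^2Z)=O(\epsilon^2)$, and every term of Eq. (A9) containing $\theta$ carries a factor $\epsilon^2$. Equations (A13) and (A14) thus give $Q_+^0\to-\pi\tau^2$.

For $r<r_1$, the charge is $\operatorname{curl}\mathbf J/\xi_0=ab(X_a+X_b)\sin\varphi/r$, which is bounded in $L^2$ by Eq. (A12). It is also bounded in $L^2$ on the rest of its support, by Eqs. (A12) and (A14), because $(a'/a,b'/b)=\mathbf Y-\mathbf X$. It converges weakly to $q\sin\varphi$, and hence strongly in $\dot H^{-1/2}$. Therefore

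$$\limsup E_m\le2\pi\Gamma_\infty\tau^2\|q\sin\varphi\|_{\dot H^{-1/2}}^2,$$

and the squared norm is arbitrarily close to $1/2$. The local cross term between the two trial functions is $O(\epsilon^2\xi_0)$. The nonlocal cross term tends to zero by the Cauchy–Schwarz inequality. ∎

*Proof of Result 2.* We may pass to a subsequence on which $\Gamma$ has a limit. If $\Gamma_\infty<1$, Lemma 2 gives a negative direction of $Q_+$, and hence a growing mode. If $\Gamma_\infty>1$, suppose that $Q_+\le0$ along a sequence with $S=1$. By Lemma 1, $\tau$ stays away from zero and $\liminf Q_+>0$. This is a contradiction. ∎

### 5. Inertia

Let $\mathcal D=-\nabla\cdot\nu\nabla$ on the unit disc, with form domain $\{\chi\in L^2:\int\nu|\nabla\chi|^2<\infty\}$.

**Lemma 3.** *Under the assumptions of Result 3, $v\perp v_0$ and $v\to(\rho,\tau)$ imply*

$$\mathcal M(v)\to\mathcal M_\infty=\langle\rho,\mathcal D^{-1}\rho\rangle+2\pi\tau^2/\lambda.$$

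*Proof.* Write the variable of Eq. (A4) as $u=(\beta,\mathbf w)=\chi e+\bar u$. For $\kappa=0$, take $\chi=\beta/b$ and $e=v_0$. In that case, subtract a multiple of $v_0$ so that $\chi$ has zero mean on $1/4<r<1/2$. For $\kappa\ne0$, take $\chi=w_r/b$ and $e=(a,b\mathbf e_r)$.

Let $\bar Q=Q_-^0+2\lambda\|aw_\varphi\|^2$. Equations (5), (A1)–(A3), and (A7) give

$$\int h|\bar u|^2+\epsilon^2\!\int b^2\Big[|\partial_r\chi|^2+\frac{|\partial_\varphi\chi|^2}{(r+\epsilon)^2}\Big]+\epsilon^2\|\nabla(aw_\varphi)\|^2\lesssim\bar Q.\tag{A21}$$

For the angular derivative of $\chi$, we used $|\partial_\varphi(\mathbf w/b)|\ge|\partial_\varphi\chi-w_\varphi/b|$. For that of $aw_\varphi$, we used $\epsilon a/r\lesssim\sqrt h$ when $|\kappa|=1$, and $\int|\partial_\varphi\mathbf w|^2d\varphi\ge(|\kappa|-1)^2\int|\mathbf w|^2d\varphi$ when $|\kappa|\ge2$. By Eq. (1), it follows that $|Q_--\bar Q|\lesssim(s/\epsilon)\bar Q$.

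Suppose $Q_-(u)\lesssim\epsilon^2$. By Eqs. (A8) and (A21), $\chi e/\sqrt h$ converges strongly in $L^2$ along a subsequence. For the limit $\chi$,

$$\liminf\epsilon^{-2}Q_-^0\ge\int\nu_+|\nabla\chi|^2.$$

To obtain this, write Eq. (5) for $\kappa\ne0$, or Eq. (A3) for $\kappa=0$, in the form (A1). The integrand is nonnegative after angular integration, so we may restrict it to compact annuli and pass to weak limits. The terms $\pm\nu\chi^2/2r^2$ cancel.

In the pairing $\langle v,u\rangle$, the product of $\bar v$ with $\bar u$ is $O(\epsilon/\delta+\sqrt B)$. The $\mathbf Y$ components of $\xi_0\zeta_1^2Z$ contribute $O(\epsilon\xi_0)$, by Eqs. (A14) and (A21). Both tend to zero, leaving

$$\langle v,u\rangle=\frac12\int\rho\chi-\xi_0\!\int\zeta_1^2\,\frac{\sin\varphi}r\,aw_\varphi+o(1).\tag{A22}$$

The disc $r<\epsilon$ contributes $O(\epsilon\xi_0)$ to the second term. The modulus of that term is thus at most $\sqrt\pi|\tau|A+o(1)$, where $A=\|aw_\varphi\|/\epsilon$.

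These estimates also give $|\langle v,u\rangle|\lesssim\sqrt{Q_-}/\epsilon$, so the maximizer in Eq. (A4) has $Q_-\lesssim\epsilon^2$. Consequently,

$$\limsup\mathcal M\le\sup_\chi\int(2\rho\chi-\nu_+|\nabla\chi|^2)+\sup_A(4\sqrt\pi|\tau|A-2\lambda A^2)=\mathcal M_\infty.$$

For the reverse inequality, take $u=\chi v_0$ with smooth $\chi$, for which $Q_-=\epsilon^2\int n|\nabla\chi|^2$. When $|\kappa|=1$, add

$$w_\varphi=-\frac{2\epsilon^2\xi_0}\lambda\,\frac{b\,\zeta(r)\sin\varphi}r,$$

where $\zeta$ is supported in $(\epsilon,r_1)$ and equals one on $(2\epsilon,r_1/2)$. This addition has $\epsilon^{-2}Q_-^0=O(1/\ell)$. In the limit it contributes $4\pi\tau^2/\lambda$ to $4\langle v,u\rangle$ and $2\pi\tau^2/\lambda$ to $\epsilon^{-2}Q_-$. Optimizing over $\chi$ completes the proof. ∎

*Proof of Result 3.* Let $\Omega_k^2$ be the min–max values of $Q_\infty/\mathcal M_\infty$. Lemmas 2 and 3 give $\limsup\omega_k^2\le\Omega_k^2$.

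By homogeneity, Lemma 3 gives $\tau^2\le C\mathcal M+o(S^2)$. Lemma 1 then yields $cS^2\le Q_++C\mathcal M$. The first $k$ eigenvectors, chosen $\mathcal M$-orthonormal, therefore have bounded $S$. Their subsequential limits are $\mathcal M_\infty$-orthonormal by Lemma 3. On the span of these limits, Lemma 1 gives $Q_\infty\le(\liminf\omega_k^2)\mathcal M_\infty$. Hence $\omega_k^2\to\Omega_k^2$.

Each of the two variables $\tau$ contributes the value $\lambda(\Gamma_\infty-1)/2$, which is Eq. (10). The remaining values are the nonzero eigenvalues of $\mathcal D/2$. This operator is symmetric and preserves the polynomials of degree at most any given integer, so its polynomial eigenfunctions are complete. Its action on the leading term $r^{|\kappa|+2j}e^{i\kappa\varphi}$ gives Eq. (9). ∎

## References

[1] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996); T.-L. Ho and M. Ma, J. Low Temp. Phys. **115**, 61 (1999).

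[2] C. Gallo and D. Pelinovsky, arXiv:0806.3516; P. G. Kevrekidis and D. E. Pelinovsky, arXiv:0911.5313.

[3] T.-L. Ho, Phys. Rev. Lett. **81**, 742 (1998); T. Ohmi and K. Machida, J. Phys. Soc. Jpn. **67**, 1822 (1998).

[4] S. Yi and H. Pu, Phys. Rev. Lett. **97**, 020401 (2006); Y. Kawaguchi, H. Saito, and M. Ueda, Phys. Rev. Lett. **97**, 130404 (2006).

[5] J. A. M. Huhtamäki and P. Kuopanportti, *Elementary excitations in dipolar spin-1 Bose–Einstein condensates*, arXiv:1107.2061.

[6] M. O. Borgh, J. Lovegrove, and J. Ruostekoski, arXiv:1702.00040.

[7] *Optical-plug-assisted spin vortex in a ⁸⁷Rb dipolar spinor Bose–Einstein condensate*, arXiv:2206.01460.

[8] S. Li and H. Saito, arXiv:2402.18885; D. Yan, S. Li, and H. Saito, arXiv:2605.11670.

[9] A. M. Turner, arXiv:0902.3685; L. A. Williamson and P. B. Blakie, arXiv:1609.08258.

[10] *Dynamics of polar-core spin vortices in inhomogeneous spin-1 Bose–Einstein condensates*, arXiv:2404.13800.

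[11] K. Yu. Guslienko and K. L. Metlov, arXiv:cond-mat/0012299; K. L. Metlov and K. Yu. Guslienko, arXiv:cond-mat/0110037.

[12] P. Mironescu, J. Funct. Anal. **130**, 334 (1995); S. Alama and Q. Gao, arXiv:1308.1064; R. Ignat and L. Nguyen, arXiv:2111.07669.

[13] R. Ignat and V. Millot, J. Funct. Anal. **233**, 260 (2006).

[14] E. T. Copson, Proc. Edinburgh Math. Soc. **8**, 14 (1947).

[15] D. M. Stamper-Kurn and M. Ueda, Rev. Mod. Phys. **85**, 1191 (2013).

[16] L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).
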